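\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\titleformat{\subsubsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsubsection}{1em}{}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\s}{\mathscr S}
\newcommand{\wt}{\widetilde}
\newcommand{\fg}{\mathfrak g}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
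\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem*{remarks}{Remarks}
\newtheorem*{problem}{Density problem}

\title{Zariski dense free and surface groups\\ outside the closure of the Anosov locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the density theorem for Kleinian groups has no analogue for Zariski dense free or surface subgroups of $\SL(d,\R)$. For every $d\ge3$, every non-abelian free group of finite rank admits a Zariski dense quasi-isometric embedding into $\SL(d,\R)$ that is not a limit of Anosov representations. For every $d\ge4$, the same holds for the fundamental group of a closed orientable surface of genus at least $3$. The surface group examples remain inapproximable on every subgroup of finite index, and they admit no Cannon--Thurston map into any flag manifold.
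\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Every discrete and faithful representation of a finitely generated free group or a closed surface group into $\PSL(2,\C)$ is a limit of convex cocompact representations. This is a case of the density theorem, conjectured by Bers, Sullivan and Thurston and proved through the work of many authors; see \cite{BCM,NS,Ohshika}.

In higher rank the part of convex cocompact representations is played by Anosov representations \cite{Labourie,GW}, and the corresponding statement is false. For free groups and surface groups in $\SL(d,\R)$, however, all the counterexamples known to us take values in a proper algebraic subgroup (see \S\ref{subsec: context}). This leaves open the possibility that density holds once such representations are set aside.

In this article we rule out that possibility. We exhibit the following behavior among Zariski dense, quasi-isometrically embedded subgroups of $\SL(d,\R)$:
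\begin{itemize}
\item \emph{Inapproximable free groups}: these exist in every dimension $d\ge3$.
\item \emph{Inapproximable surface groups}: these exist in every dimension $d\ge4$, and the obstruction survives in all finite covers.
\item \emph{Absence of boundary maps}: for the same surface groups, the circle at infinity has no continuous equivariant map to any flag manifold.
\end{itemize}

\subsection{The density problem}

Let $\Gamma$ be a finitely generated group with word length $|\cdot|$. Write $\sigma_1(g)\ge\dots\ge\sigma_d(g)$ for the singular values of $g\in\GL(d,\R)$, so that $\sigma_1(g)=\|g\|$. A representation $\rho:\Gamma\to\SL(d,\R)$ is a \textbf{quasi-isometric embedding} if there are $a,b>0$ with
\[\log\|\rho(\gamma)\|\ge a|\gamma|-b\qquad\text{for all }\gamma\in\Gamma.\]
When $\Gamma$ is torsion-free, such a representation is discrete and faithful. For $1\le k\le d-1$, we say that $\rho$ is \textbf{$k$-Anosov} if a lower bound of the same form holds for $\log(\sigma_k/\sigma_{k+1})(\rho(\gamma))$. We call $\rho$ \textbf{Anosov} if it is $k$-Anosov for at least one $k$; equivalently, it is Anosov with respect to some proper parabolic subgroup. Let
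\[\mathcal A(\Gamma,d)\subset\Hom(\Gamma,\SL(d,\R))\]
be the set of Anosov representations, and let $\overline{\mathcal A}(\Gamma,d)$ be its closure.

\begin{problem}
Let $\Gamma$ be a free group or a closed surface group. Does $\overline{\mathcal A}(\Gamma,d)$ contain every discrete and faithful representation with Zariski dense image?
\end{problem}

\subsection{Main results}

The answer is negative for both classes of groups, even for quasi-isometric embeddings.

\begin{maintheorem}[Surface groups]\label{main: surface}
Let $d\ge4$ and let $\Gamma$ be the fundamental group of a closed orientable surface of genus $g\ge3$. There is a quasi-isometric embedding $\rho:\Gamma\to\SL(d,\R)$ with Zariski dense image such that
\[\rho|_{\Gamma'}\notin\overline{\mathcal A}(\Gamma',d)\]
for every subgroup $\Gamma'\le\Gamma$ of finite index.
\end{maintheorem}

The obstruction is topological, and it excludes boundary maps as well.

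\begin{maintheorem}[No Cannon--Thurston map]\label{main: CT}
For the representation $\rho$ constructed in Main Theorem \ref{main: surface}, and for every proper parabolic subgroup $P<\SL(d,\R)$, there is no continuous $\rho$-equivariant map $\partial\Gamma\to\SL(d,\R)/P$.
\end{maintheorem}

For free groups a different obstruction gives a complete answer in higher rank.

\begin{maintheorem}[Free groups]\label{main: free}
Let $d\ge3$ and let $F_r$ be the free group of rank $r\ge2$. There is a quasi-isometric embedding $\rho:F_r\to\SL(d,\R)$ with Zariski dense image that does not lie in $\overline{\mathcal A}(F_r,d)$.
\end{maintheorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The range $d\ge3$ in Main Theorem \ref{main: free} is optimal, since a quasi-isometric embedding into $\SL(2,\R)$ is Anosov.
\item Our surface group construction does not cover $d=3$ or $g=2$. See \S\ref{sec: questions}.
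\item We do not claim that small deformations of these representations remain discrete.
\end{enumerate}
\end{remarks}

\subsection{Context and earlier work}\label{subsec: context}

\subsubsection{Failure of density.}
Tsouvalas \cite{Tso23} constructed quasi-isometric embeddings of hyperbolic groups into $\SL(d,\R)$ that are not limits of Anosov representations. These include surface groups in certain dimensions and genera. He later found Zariski dense examples for other hyperbolic groups and large $d$ \cite{Tso24}. He also found robust examples for virtually free groups over $\R$ and $\C$, and for free groups over non-archimedean fields \cite{Tso26}.

In $\SL(3,\R)$, inapproximable quasi-isometric embeddings were given by Carvajales, Lessa and Potrie for free groups \cite{CLP}, and recently by Brum, Carvajales and Potrie for closed surface groups \cite[Corollary 1.1]{BCP}. These are reducible. They arise from a Fuchsian representation by scaling an invariant plane with a large character.

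\subsubsection{Twisting by characters.}
Barbot \cite{Barbot} and Lahn \cite{Lahn} determined when reducible representations of this kind are Anosov. Bobb and Farre \cite{BF} studied the critical characters for groups dividing a convex domain. They estimate the norm of a twisted matrix by the exponential of the \emph{slack} of a path with respect to an equivariant $1$-Lipschitz function, a quantity taken from work of Farre, Landesberg and Minsky \cite{FLM}. Our two building blocks are versions, for surfaces with boundary, of the critically twisted representations in \cite{Barbot} and \cite{BF}. Lemma \ref{lem: rank one} is a version of the norm estimate of \cite{BF}.

\subsubsection{Signs of eigenvalues.}
Brum, Carvajales and Potrie read off the signs of the eigenvalues of an Anosov surface group in $\SL(3,\R)$ from a double cover of its limit curve, and they use these signs to obstruct approximation \cite[Theorem 1.2]{BCP}. Lemma \ref{lem: sign} is their argument, carried out for an arbitrary equivariant curve. The obstruction for free groups is closer to the study of elliptic products of $2\times2$ matrices by Avila, Bochi and Yoccoz \cite{ABY}.

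\subsubsection{Cannon--Thurston maps.}
Mj proved that Kleinian surface groups have Cannon--Thurston maps \cite{Mj}. For the reducible representations in \cite{BF}, Bobb and Farre show that the boundary of the group has no continuous equivariant surjection onto the limit set. Main Theorem \ref{main: CT} concerns Zariski dense groups and all flag manifolds simultaneously.

\subsection{Outline}
We describe the arguments informally in \S\ref{sec: about} and collect standard facts in \S\ref{sec: prelim}. The surface group representations are built in \S\S\ref{sec: slack}--\ref{sec: gluing}. In \S\ref{sec: QI} we show that they are undistorted and Zariski dense, and in \S\ref{sec: signs} we complete the proofs of Main Theorems \ref{main: surface} and \ref{main: CT}. Main Theorem \ref{main: free} is proved in \S\ref{sec: free}, which depends only on \S\ref{sec: prelim}. Some questions are listed in \S\ref{sec: questions}.

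\section{About the proofs}\label{sec: about}

Both constructions use a matrix whose largest eigenvalue modulus is repeated.

\subsection{Two types of surface}
A circle in real projective space is either null-homotopic or not. For an equivariant circle, this alternative decides the sign of the relevant eigenvalue on the boundary of \emph{every} one-holed torus in the surface. The sign is negative for a Fuchsian representation into $\SL(2,\R)$, as in Barbot's examples. It is positive for the symmetric square, which preserves a convex domain. We build a representation that is of the first type on one half of the surface and of the second type on the other. No nearby representation can then be Anosov.

\subsection{Making room for the gluing}
When a path crosses the multicurve separating the two halves, it may first slide along that multicurve by an arbitrary amount $s\in\R$. The leading term of its holonomy then acquires a factor $A+Be^{-s}$. To avoid cancellation, $A$ and $B$ must have the same sign, and this is required for both directions of crossing.

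We twist each half by a character so that the top eigenvalue of the boundary holonomy becomes multiple. The two halves can then use different vectors and covectors in the top eigenspace, and the two signs can be chosen independently. Wide collars guarantee that every passage through a half has large slack, so that its holonomy is close to a matrix of rank one.

\subsection{Free groups}
Here one generator $a$ has top eigenvalues $\mu$ and $-\mu$. An Anosov perturbation must make one of them slightly larger in modulus than the other. Rescaled powers of the perturbed generator then fill out a continuous family of diagonal matrices on a plane. We arrange that, whichever eigenvalue becomes larger, this family produces a word whose top eigenvalues are not real.

\section{Preliminaries}\label{sec: prelim}

We equip $\R^d$ with its Euclidean norm, standard basis $e_1,\dots,e_d$ and dual basis $e^1,\dots,e^d$. For a vector $v$ and a covector $\zeta$, the map $x\mapsto\zeta(x)v$ is written $v\otimes\zeta$. We put $E_{ij}=e_i\otimes e^j$. The complex eigenvalues $\lambda_1(g),\dots,\lambda_d(g)$ of a matrix $g$ are listed in order of non-increasing modulus.

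\subsection{Anosov representations}
The equivalence of our definition with the original one is proved in \cite{KLP,BPS}. We use the following standard properties; see \cite{Labourie,GW,BPS}.

\begin{theorem}\label{thm: anosov}
Let $\Gamma$ be a torsion-free hyperbolic group and let $\rho:\Gamma\to\SL(d,\R)$ be $k$-Anosov.
\begin{enumerate}
\item The representation $\rho$ is $(d-k)$-Anosov.
\item For every $\gamma\ne1$ we have $|\lambda_k(\rho(\gamma))|>|\lambda_{k+1}(\rho(\gamma))|$.
\item There is a continuous $\wedge^k\rho$-equivariant map $\xi:\partial\Gamma\to\PP(\wedge^k\R^d)$. For $\gamma\ne1$, it sends the attracting fixed point $\gamma^+$ to the eigenline of $\wedge^k\rho(\gamma)$ with eigenvalue $(\lambda_1\cdots\lambda_k)(\rho(\gamma))$.
\end{enumerate}
\end{theorem}

\subsection{Lifts of Fuchsian groups}

\begin{lemma}\label{lem: traces}
Let $\Sigma$ be a compact orientable hyperbolic surface with non-empty geodesic boundary, and let $j:\pi_1\Sigma\to\SL(2,\R)$ be any lift of its holonomy. The product of the signs of $\tr j$ over the boundary curves is $(-1)^{\chi(\Sigma)}$. In particular, the boundary of a one-holed torus has negative trace.
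\end{lemma}

\begin{proof}
For a pair of pants this is classical; see \cite{Goldman}. In general, multiply over the $|\chi(\Sigma)|$ pairs of pants in a decomposition. Each interior curve contributes its sign twice.
\end{proof}

\subsection{Products of matrices that are almost of rank one}
The next estimate is of a familiar kind; compare \cite{AMS,Benoist}.

\begin{lemma}[Product Lemma]\label{lem: product}
Let $0<\delta\le1$. Let $H_0,\dots,H_p$ and $J_1,\dots,J_p$ be invertible matrices. Suppose there are numbers $h_i>0$, unit vectors $v_i$ and unit covectors $\zeta_i$ such that
\[\|h_i^{-1}H_i-v_i\otimes\zeta_i\|\le\delta^2/6\quad(0\le i\le p),\qquad |\zeta_{i-1}(J_iv_i)|\ge\delta\|J_i\|\quad(1\le i\le p).\]
Then
\[\|H_0J_1H_1\cdots J_pH_p\|\ge\frac12\Big(\frac\delta2\Big)^p\,\prod_{i=0}^ph_i\,\prod_{i=1}^p\|J_i\|.\]
\end{lemma}

\begin{proof}
Let $B_i$ be the closed ball of radius $\delta/2$ about $v_i$. If $x$ is the unit vector with $\zeta_p(x)=1$, then $H_px\in h_pB_p$.

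Now let $z\in B_i$ with $i\ge1$, and put $y=J_iz$. Then $|\zeta_{i-1}(y)|\ge\frac\delta2\|J_i\|$ and $\|y\|\le\frac32\|J_i\|$. Hence
\[H_{i-1}y=h_{i-1}\,\zeta_{i-1}(y)\,(v_{i-1}+z'),\qquad\|z'\|\le\frac{\delta^2}6\cdot\frac{3/2}{\delta/2}=\frac\delta2.\]
So $H_{i-1}J_i$ sends each vector of $B_i$ to a vector of $B_{i-1}$ times a scalar of modulus at least $\frac\delta2h_{i-1}\|J_i\|$. The lemma follows by induction, since vectors in $B_0$ have norm at least $1/2$.
\end{proof}

\section{Slack of orthogeodesics}\label{sec: slack}

In this section, $\Sigma$ is a compact orientable surface of genus at least $1$ with two boundary curves $c$ and $c'$. We orient these curves so that they are homologous. Thus $\Sigma$ lies to the left of one of them and to the right of the other.

Given a hyperbolic structure with geodesic boundary, the universal cover $\wt\Sigma$ is a convex subset of $\mathbb H^2$. We write $\partial\wt\Sigma$ for the union of its boundary lines. An \textbf{orthogeodesic} is the directed common perpendicular $[x,y]$ of two distinct boundary lines, or its image in $\Sigma$.

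\subsection{Wide collars}

\begin{lemma}\label{lem: collar}
For every sufficiently small $\ell>0$ there are a hyperbolic structure on $\Sigma$ in which $c$ and $c'$ are geodesics of length $\ell$, a homomorphism $\varphi:\pi_1\Sigma\to\R$, and a $1$-Lipschitz function $\tau:\wt\Sigma\to\R$ with the following properties.
\begin{enumerate}
\item We have $\tau(\gamma x)=\tau(x)+\varphi(\gamma)$ for all $\gamma\in\pi_1\Sigma$ and $x\in\wt\Sigma$.
\item On each oriented boundary line, $\tau$ is an increasing arclength parameter.
\item Every orthogeodesic $[x,y]$ of length $D$ satisfies $D-|\tau(y)-\tau(x)|\ge2w$, where $\cosh w=1/\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a pair of pants $P\subset\Sigma$ bounded by $c$, $c'$ and a third curve $e$. Give it the hyperbolic structure with boundary lengths $\ell,\ell,1$, and extend this structure to $\Sigma$.

By the collar lemma \cite[Chapters 3--4]{Buser}, $c$ and $c'$ have disjoint embedded collars in $P$ of width $w^*$, where $\sinh w^*=1/\sinh(\ell/2)$. On them the metric is $dr^2+\ell^2\cosh^2r\,d\theta^2$, with $\theta\in\R/\Z$ increasing in the direction of the orientation. Note that $w^*-w\to\log2$ as $\ell\to0$.

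Let $P_\ell$ be obtained from $P$ by deleting the two collars $\{r<w\}$. The two new boundary circles have length $1$. As $\ell\to0$, the compact surfaces $P_\ell$ converge smoothly to a surface $P_0$, namely a pair of pants with two cusps, truncated along horocycles of length $1$. We may therefore choose diffeomorphisms $P_\ell\to P_0$ with uniformly bounded derivatives that preserve the angular coordinate $\theta$ near the two circles.

Since $c-c'$ is homologous to $\pm e$ in $P$, there is a closed $1$-form on $P_0$ that equals $d\theta$ near the two horocycles and vanishes near $e$. Pull it back to $P_\ell$. Extend it by $d\theta$ on the deleted collars and by zero outside $P$. The result is a closed form $\omega$ on $\Sigma$ whose norm outside the collars $\{r<w\}$ is at most a constant $C$ independent of $\ell$.

Let $\tau$ be a primitive of the lift of $\ell\omega$, and let $\varphi$ be its period homomorphism. Items 1 and 2 are immediate. The norm of $\ell\omega$ is $1/\cosh r$ in the collars and at most $C\ell$ elsewhere, so $\tau$ is $1$-Lipschitz when $\ell\le1/C$.

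An orthogeodesic begins and ends with radial segments of length $w$, which lie in disjoint lifts of the collars. The function $\tau$ is constant on both segments. This gives item 3.
\end{proof}

\begin{definition}
The \textbf{slack} of an orthogeodesic $\alpha=[x,y]$ of length $D$ is
\[\s(\alpha)=D-(\tau(y)-\tau(x)).\]
\end{definition}

By Lemma \ref{lem: collar}, both $D$ and $\s(\alpha)$ are at least $2w$.

\subsection{Frames along the boundary}\label{subsec: frames}

The group $\SL^\pm(2,\R)$ of matrices with determinant $\pm1$ acts on the upper half-plane as its full isometry group, with kernel $\{\pm I\}$. The stabilizer of $i$ is $\mathrm O(2)$, and the action on the boundary $\PP(\R^2)$ is the linear one. The matrix $a_s=\diag(e^{s/2},e^{-s/2})$ translates upward by $s$ along the imaginary axis.

The group $\pi_1\Sigma$ is free and $c$ is non-zero in $H_1(\Sigma,\Z/2)$. Hence the holonomy has a lift $j:\pi_1\Sigma\to\SL(2,\R)$ with $\tr j(c)>0$. As $\chi(\Sigma)$ is even, Lemma \ref{lem: traces} gives $\tr j(c')>0$ too.

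For $x\in\partial\wt\Sigma$ there is a unique isometry that sends $i$ to $x$, the upward imaginary axis to the oriented boundary line through $x$, and $\{\operatorname{Re}z\ge0\}$ to the half-plane containing $\wt\Sigma$. We lift these isometries to matrices $F(x)\in\SL^\pm(2,\R)$ so that
\begin{equation}\label{eqn: frames}
F(\gamma x)=j(\gamma)F(x)\qquad\text{and}\qquad F(x_s)=F(x)a_s,
\end{equation}
where $x_s$ is the point at signed distance $s$ from $x$ on the same boundary line. To do so, choose a continuous lift on one line over $c$ and on one line over $c'$. These lifts are equivariant under the stabilizers of the two lines because the boundary traces are positive. They then extend to all other lines by equivariance.

The determinant of $F$ is $+1$ over one of $c,c'$ and $-1$ over the other. Put
\[M(x,y)=F(x)^{-1}F(y)\qquad(x,y\in\partial\wt\Sigma).\]

\begin{lemma}\label{lem: M}
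Let $\mathbf p=\frac1{\sqrt2}(1,1)^t$ and $\mathbf q=\frac1{\sqrt2}(1,-1)^t$. If $[x,y]$ is an orthogeodesic of length $D$, then for some choice of the two signs
\[M(x,y)=\pm e^{D/2}\,\mathbf p\mathbf q^t\pm e^{-D/2}\,\mathbf q\mathbf p^t.\]
\end{lemma}

\begin{proof}
Write $M=M(x,y)$. Both $M\cdot i=F(x)^{-1}y$ and $M^{-1}\cdot i=F(y)^{-1}x$ lie at distance $D$ from $i$ on the ray from $i$ to the ideal point $1=[\mathbf p]$. Therefore $MM^t$ and $(M^tM)^{-1}$ are both equal to $e^D\mathbf p\mathbf p^t+e^{-D}\mathbf q\mathbf q^t$. The formula is the resulting singular value decomposition of $M$.
\end{proof}

\section{Gluing a Barbot piece to a convex piece}\label{sec: gluing}

Fix $d\ge4$ and $g\ge3$. Let $\Sigma_1$ and $\Sigma_2$ be surfaces as in \S\ref{sec: slack}, of genus $1$ and $g-2$. For a small $\ell>0$, apply Lemma \ref{lem: collar} to $\Sigma_1$ with boundary length $\ell$ and to $\Sigma_2$ with boundary length $\ell/2$. The objects attached to $\Sigma_n$ are written $\tau_n,\varphi_n,j_n,M_n$. With $\cosh w=1/\ell$, every orthogeodesic in either surface has length and slack at least $2w$.

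Glue $c$ to $c$ and $c'$ to $c'$, respecting the orientations of these curves, by maps that double arclength from $\Sigma_2$ to $\Sigma_1$. We obtain a closed orientable surface $S$ of genus $g$. Fix $o\in c$ and let $\Gamma=\pi_1(S,o)$. Paths are concatenated from left to right.

Along $c\cup c'$ the holonomy will be given by the one-parameter group
\[A_s=\diag(1,\dots,1,e^{-s/2},e^{-s}).\]

\subsection{The Barbot piece}
Split
\[\R^d=V_1\oplus\R e_{d-1}\oplus K_1,\qquad V_1=\langle e_1,e_d\rangle,\qquad K_1=\langle e_2,\dots,e_{d-2}\rangle,\]
and identify $V_1$ with $\R^2$ through the basis $(e_1,e_d)$. Let $R\in\SO(K_1)$ send $e_i$ to $e_{i+1}$ for $2\le i<d-2$, and send $e_{d-2}$ to $\pm e_2$. When $d=4$ this is the identity.

Since $\Sigma_1$ has positive genus, there is a surjection $\nu:\pi_1\Sigma_1\to\Z$ that vanishes on both boundary curves. Choose a function $\hat\nu:\partial\wt\Sigma_1\to\Z$ that is constant on each line and satisfies $\hat\nu(\gamma x)=\hat\nu(x)+\nu(\gamma)$. For $x,y\in\partial\wt\Sigma_1$ define
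\begin{equation}\label{eqn: T1}
T_1(x,y)=e^{-t/2}M_1(x,y)\ \oplus\ e^{-t/2}\ \oplus\ R^{\hat\nu(y)-\hat\nu(x)},\qquad t=\tau_1(y)-\tau_1(x).
\end{equation}
The factor $R$ is needed only for Zariski density.

\subsection{The convex piece}
Put
\[u=e_2-e_1,\qquad f=e^1+2e^2.\]
These satisfy
\begin{equation}\label{eqn: pairings}
f(u)=1,\qquad f(e_1)=1,\qquad e^1(u)=-1.
\end{equation}
Split
\[\R^d=V_2\oplus K_2,\qquad V_2=\langle u,e_{d-1},e_d\rangle,\qquad K_2=\ker f\cap\langle e_1,\dots,e_{d-2}\rangle.\]
Identify $V_2$ with $\Sym^2\R^2$ by matching $(u,e_{d-1},e_d)$ with $(X^2,\sqrt2XY,Y^2)$, where $(X,Y)$ is the standard basis of $\R^2$. The dual basis, extended by zero on $K_2$, is $(f,e^{d-1},e^d)$. For $x,y\in\partial\wt\Sigma_2$ define
\begin{equation}\label{eqn: T2}
T_2(x,y)=e^{-t}\Sym^2M_2(x,y)\ \oplus\ I_{K_2},\qquad t=\tau_2(y)-\tau_2(x).
\end{equation}

\subsection{The representation}
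By \eqref{eqn: frames} and Lemma \ref{lem: collar}, we have $T_n(\gamma x,\gamma y)=T_n(x,y)$ and $T_n(x,y)T_n(y,z)=T_n(x,z)$. For a path $\alpha$ in $\Sigma_n$ with endpoints on the boundary, we may thus set $T(\alpha)=T_n(x,y)$, where $x$ and $y$ are the endpoints of any lift. This depends only on the homotopy class of $\alpha$ relative to its endpoints, and it is multiplicative under concatenation.

Suppose that $\beta$ is a path in $c\cup c'$ whose signed length is $s$ in $\Sigma_1$, and hence $s/2$ in $\Sigma_2$. Both \eqref{eqn: T1} and \eqref{eqn: T2} give
\[T(\beta)=A_s.\]
By van Kampen's theorem for groupoids, $T$ extends multiplicatively to homotopy classes of paths in $S$ with endpoints on $c\cup c'$.

With $t$ as in \eqref{eqn: T1} and \eqref{eqn: T2}, we have
\begin{equation}\label{eqn: det}
\det T_n(x,y)=e^{-3nt/2}\det M_n(x,y).
\end{equation}
This is negative exactly when one of $x,y$ lies over $c$ and the other over $c'$. A loop passes between $c$ and $c'$ an even number of times, so $\det T(\gamma)>0$ for all $\gamma\in\Gamma$.

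\begin{definition}\label{def: rho}
Let $\rho:\Gamma\to\SL(d,\R)$ be given by $\rho(\gamma)=(\det T(\gamma))^{-1/d}\,T(\gamma)$.
\end{definition}

The homomorphisms $\varphi_n$ and $\nu$ vanish on commutators. After conjugating $j_n$ by the frame at a lift of $o$, we therefore have
\begin{equation}\label{eqn: commutators}
\rho=j_1\oplus I\ \text{ on }[\pi_1\Sigma_1,\pi_1\Sigma_1],\qquad\rho=\Sym^2j_2\oplus I\ \text{ on }[\pi_1\Sigma_2,\pi_1\Sigma_2],
\end{equation}
where the first summands act on $V_1$ and $V_2$, respectively.

\section{The representation is undistorted and Zariski dense}\label{sec: QI}

\subsection{Crossing a piece and crossing the multicurve}
Define
\begin{align*}
v_1&=\tfrac1{\sqrt2}(e_1+e_d),&v_2&=\tfrac12(u+\sqrt2\,e_{d-1}+e_d),\\
\zeta_1&=\tfrac1{\sqrt2}(e^1-e^d),&\zeta_2&=\tfrac12(f-\sqrt2\,e^{d-1}+e^d).
\end{align*}
In the bases chosen above, $v_n$ is the $n$th symmetric power of $\mathbf p$, and $\zeta_n$ is that of $\mathbf q^t$.

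\begin{lemma}\label{lem: rank one}
For every orthogeodesic $\alpha$ in $\Sigma_n$,
\[e^{-n\s(\alpha)/2}\,T(\alpha)=\pm\,v_n\otimes\zeta_n+O(e^{-w}).\]
The implicit constant does not depend on $\alpha$ or $\ell$.
\end{lemma}

\begin{proof}
Let $D$ be the length of $\alpha$. On $V_n$ the left-hand side is $\Sym^n(e^{-D/2}M_n)$, which equals $\pm v_n\otimes\zeta_n+O(e^{-D})$ by Lemma \ref{lem: M}. On $K_n$ it is $e^{-n\s(\alpha)/2}$ times an isometry. For $n=1$ there remains the line $\R e_{d-1}$, on which it acts by $e^{-D/2}$. Both $D$ and $\s(\alpha)$ are at least $2w$.
\end{proof}

\begin{lemma}[No cancellation]\label{lem: crossing}
For all $s\in\R$,
\[|\zeta_1(A_sv_2)|=|\zeta_2(A_sv_1)|=\frac{1+e^{-s}}{2\sqrt2}\ge\frac{\|A_s\|}{2\sqrt2}.\]
\end{lemma}

\begin{proof}
The matrix $A_s$ fixes $e_1$ and $u$. By \eqref{eqn: pairings},
\[2\sqrt2\,\zeta_1(A_sv_2)=e^1(u)-e^{-s}=-1-e^{-s},\qquad2\sqrt2\,\zeta_2(A_sv_1)=f(e_1)+e^{-s}=1+e^{-s}.\]
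Finally, $\|A_s\|=\max\{1,e^{-s}\}$.
\end{proof}

This is where $d\ge4$ matters. If $u$ were a multiple of $e_1$, then $f(u)=1$ would force $e^1(u)f(e_1)=1$, and one of the two expressions would vanish for some $s$.

\subsection{Growth of norms}

\begin{proposition}\label{prop: QI}
If $\ell$ is small enough, then $\rho$ is a quasi-isometric embedding.
\end{proposition}

\begin{proof}
For $g\in\GL(d,\R)$ let $N(g)=\|g\|\,|\det g|^{-1/d}$. This quantity is submultiplicative, and $N(T(\gamma))=\|\rho(\gamma)\|$.

Call a path \emph{alternating} if it has the form
\[\eta=\alpha_0\beta_1\alpha_1\cdots\beta_p\alpha_p,\]
where $\alpha_i$ is an orthogeodesic in $\Sigma_{n_i}$, the indices satisfy $n_{i-1}\ne n_i$, and $\beta_i$ is a geodesic path in $c\cup c'$, possibly constant. Let $D_i$ be the length of $\alpha_i$, and write $T(\beta_i)=A_{s_i}$. Put $L(\eta)=\sum D_i+\sum|s_i|$.
\medskip

\noindent\textbf{1) Alternating paths.}
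Rescale $v_n$ and $\zeta_n$ to have norm $1$, and absorb the signs of Lemma \ref{lem: rank one} into the vectors. By Lemma \ref{lem: crossing}, the second hypothesis of the Product Lemma \ref{lem: product} holds for $H_i=T(\alpha_i)$ and $J_i=A_{s_i}$, with a $\delta$ independent of $\ell$. By Lemma \ref{lem: rank one}, the first hypothesis holds when $\ell$ is small. So there is $\kappa\in(0,1)$, independent of $\ell$ and $\eta$, such that
\[\|T(\eta)\|\ge\kappa^{p+1}\prod_{i=0}^pe^{n_i\s(\alpha_i)/2}\prod_{i=1}^p\|A_{s_i}\|.\]

We now divide by $|\det T(\eta)|^{1/d}$, one factor at a time. Consider an orthogeodesic of length $D$ in $\Sigma_n$ along which $\tau_n$ changes by $t$, so that $|t|\le D$. By \eqref{eqn: det}, its contribution to the logarithm is
\[\frac n2(D-t)+\frac{3nt}{2d}=\frac n2\Big(D-\Big(1-\frac3d\Big)t\Big)\ge\frac{3D}{2d}.\]
The contribution of $A_s$ is
\[\max\{0,-s\}+\frac{3s}{2d}\ge\frac{3|s|}{2d}.\]
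Take $\ell$ so small that $\kappa\ge e^{-w/d}$. Then $\kappa\ge e^{-D_i/(2d)}$ for every $i$, and we conclude that
\begin{equation}\label{eqn: alternating}
\log N(T(\eta))\ge L(\eta)/d.
\end{equation}

\noindent\textbf{2) Arbitrary loops.}
Fix such an $\ell$ and let $\gamma\in\Gamma$. Represent $\gamma$ by a concatenation of as few paths as possible, each lying in one of the pieces and having its endpoints on $c\cup c'$. By minimality, consecutive paths lie in different pieces. Unless $\gamma$ is a power of $c$, none of them is homotopic into $c\cup c'$ relative to its endpoints. Each is then homotopic to an orthogeodesic preceded and followed by a path in $c\cup c'$.

Thus $\gamma$ is either a path in $c$, or an alternating path with an extra path in $c$ at each end. In each piece, fix one path that ends at $o$ and consists of an orthogeodesic followed by a path in $c$. For a suitable choice of $\sigma,\sigma'$ among these two paths, $\sigma\gamma\sigma'^{-1}$ is homotopic to an alternating path $\eta$.

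There are only finitely many choices of $\sigma$ and $\sigma'$, so $\log N(T(\gamma))\ge\log N(T(\eta))-O(1)$. If the metric of $\Sigma_2$ is scaled by $2$, then $S$ becomes a compact geodesic space in which $\eta$ has length at most $2L(\eta)$. The Milnor--\v Svarc lemma gives $|\gamma|\le C\,L(\eta)+C$ for a constant $C$. The proposition now follows from \eqref{eqn: alternating}.
\end{proof}

\subsection{Zariski density}

\begin{proposition}\label{prop: dense}
The image of $\rho$ is Zariski dense in $\SL(d,\R)$.
\end{proposition}

\begin{proof}
Let $\fg$ be the Lie algebra of the Zariski closure, and write $m=d-1$. The image under $j_n$ of the commutator subgroup of $\pi_1\Sigma_n$ is a non-elementary discrete group, so it is Zariski dense in $\SL(2,\R)$. By \eqref{eqn: commutators}, $\fg$ contains $E_{11}-E_{dd}$. It also contains the raising and lowering operators of $\Sym^2\R^2$, which up to scale are
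\begin{align*}
u\otimes e^m+e_m\otimes e^d&=E_{2m}+(E_{md}-E_{1m}),\\
e_m\otimes f+e_d\otimes e^m&=2E_{m2}+(E_{m1}+E_{dm}).
\end{align*}

Under $\ad(E_{11}-E_{dd})$, the matrices $E_{2m}$ and $E_{m2}$ have weight $0$, while the two terms in parentheses have weights $1$ and $-1$. Hence all four lie in $\fg$, and so does $[E_{2m},E_{m2}]=E_{22}-E_{mm}$. Under $\ad(E_{22}-E_{mm})$, the two summands inside each pair of parentheses have opposite non-zero weights. It follows that
\[E_{im},\,E_{mi}\in\fg\qquad\text{for }i\in\{1,2,d\}.\]

Choose $\gamma\in\pi_1\Sigma_1$ with $\nu(\gamma)=1$. The matrix $\rho(\gamma)$ preserves the splitting $V_1\oplus\R e_m\oplus K_1$ and acts on $K_1$ by a multiple of $R$. For $2\le i<d-2$, conjugation by $\rho(\gamma)$ therefore sends $E_{im}$ and $E_{mi}$ to non-zero multiples of $E_{i+1,m}$ and $E_{m,i+1}$. So $\fg$ contains $E_{im}$ and $E_{mi}$ for every $i\ne m$. These matrices generate $\mathfrak{sl}(d,\R)$.
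\end{proof}

\section{Signs along an equivariant circle}\label{sec: signs}

\subsection{Handle elements}
Let $\Gamma'$ be the fundamental group of a closed orientable surface of genus at least $2$. A \textbf{handle element} of $\Gamma'$ is a commutator $[x,y]$, where $x,y$ is a basis for the fundamental group of an embedded one-holed torus.

Let $\theta:\Gamma'\to\GL(W)$ be a finite-dimensional real representation, and let $\xi:\partial\Gamma'\to\PP(W)$ be continuous and equivariant. For $\gamma\ne1$, the line $\xi(\gamma^+)$ is an eigenline of $\theta(\gamma)$. We write $\varepsilon_\xi(\gamma)\in\{\pm1\}$ for the sign of its eigenvalue.

\begin{lemma}[Sign Lemma]\label{lem: sign}
The function $\varepsilon_\xi$ takes the same value on all handle elements.
\end{lemma}

\begin{proof}
Let $\mathscr C$ be the space of pairs consisting of a point $z\in\partial\Gamma'$ and an orientation of the line $\xi(z)$. This is a double cover of the circle $\partial\Gamma'$, and $\theta$ lifts the action of $\Gamma'$ to it. An element $\gamma\ne1$ fixes the two points over $\gamma^+$ if $\varepsilon_\xi(\gamma)=1$, and exchanges them otherwise.

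Since the circle is connected, two lifts of the same homeomorphism either agree or differ by the deck involution. That involution commutes with every lift. Hence the action of a handle element $[x,y]$ on $\mathscr C$ may be computed from arbitrary lifts of $x$ and $y$.

If $\mathscr C$ is the trivial cover, choose the lifts that preserve each sheet. This gives $\varepsilon_\xi([x,y])=1$.

If $\mathscr C$ is connected, use a hyperbolic structure to identify $\partial\Gamma'$ with $\PP(\R^2)$, and $\mathscr C$ with the circle of rays in $\R^2$. Choose lifts of $x$ and $y$ in $\SL(2,\R)$. Their commutator has negative eigenvalues by Lemma \ref{lem: traces}. It therefore exchanges the two rays over its attracting fixed point, and $\varepsilon_\xi([x,y])=-1$.
\end{proof}

We return to the representation $\rho$ of Definition \ref{def: rho}, with $\ell$ as in Proposition \ref{prop: QI}.

\begin{lemma}\label{lem: two handles}
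Every finite-index subgroup $\Gamma'\le\Gamma$ has handle elements $\gamma_1,\gamma_2$ such that $\rho(\gamma_1)$ and $\rho(\gamma_2)$ are conjugate to
\[\diag(\mu_1,1,\dots,1,\mu_1^{-1})\qquad\text{and}\qquad\diag(\mu_2,1,\dots,1,\mu_2^{-1}),\]
respectively, where $\mu_1<-1$ and $\mu_2>1$.
\end{lemma}

\begin{proof}
In the cover of $S$ corresponding to $\Gamma'$, let $\Sigma_n'$ be the component of the preimage of $\Sigma_n$ that contains the basepoint. It is a finite cover of a surface of positive genus, so it has positive genus and contains an embedded one-holed torus. Let $\gamma_n\in[\pi_1\Sigma_n',\pi_1\Sigma_n']$ be an associated handle element.

By Lemma \ref{lem: traces}, the matrix $j_n(\gamma_n)$ is hyperbolic with negative trace. Its eigenvalues are therefore negative, and those of its symmetric square are positive. Now apply \eqref{eqn: commutators}.
\end{proof}

\subsection{Proof of Main Theorem \ref{main: surface}}
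\begin{proof}
By Propositions \ref{prop: QI} and \ref{prop: dense}, $\rho$ is a quasi-isometric embedding with Zariski dense image. Let $\Gamma'$ have finite index, and suppose that Anosov representations $\rho_i:\Gamma'\to\SL(d,\R)$ converge to $\rho|_{\Gamma'}$. After passing to a subsequence, they are all $k$-Anosov for the same $k$. Let $\xi_i$ be the maps from Theorem \ref{thm: anosov}(3).

Take $\gamma_1,\gamma_2$ from Lemma \ref{lem: two handles}. The eigenvalues of $\rho_i(\gamma_n)$ converge to $\mu_n,1,\dots,1,\mu_n^{-1}$. Since $1\le k\le d-1$, we get
\[(\lambda_1\cdots\lambda_k)(\rho_i(\gamma_n))\longrightarrow\mu_n.\]
Thus $\varepsilon_{\xi_i}(\gamma_1)=-1$ and $\varepsilon_{\xi_i}(\gamma_2)=1$ for large $i$. This contradicts the Sign Lemma \ref{lem: sign}.
\end{proof}

\subsection{Proof of Main Theorem \ref{main: CT}}
\begin{proof}
Each flag manifold $\SL(d,\R)/P$ maps equivariantly to a Grassmannian of $k$-planes with $1\le k\le d-1$. By the Pl\"ucker embedding, it suffices to exclude a continuous equivariant map $\xi:\partial\Gamma\to\PP(\wedge^k\R^d)$.

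Suppose that $\xi$ exists. By Proposition \ref{prop: dense}, the representation $\wedge^k\rho$ is irreducible, so the image of $\xi$ spans $\wedge^k\R^d$. Let $\gamma_1,\gamma_2\in\Gamma$ be as in Lemma \ref{lem: two handles}. The matrix $\wedge^k\rho(\gamma_n)$ is diagonalizable, and its only eigenvalue of maximal modulus is $\mu_n$. Let $W_n$ be the $\mu_n$-eigenspace and let $W_n'$ be the sum of the other eigenspaces.

The set of $z\in\partial\Gamma$ with $\xi(z)\not\subset W_n'$ is open and non-empty. It therefore contains a point $z$ other than the repelling fixed point of $\gamma_n$. Then
\[\xi(\gamma_n^+)=\lim_{q\to\infty}\big(\wedge^k\rho(\gamma_n)\big)^q\,\xi(z)\in\PP(W_n).\]
So $\varepsilon_\xi(\gamma_n)$ is the sign of $\mu_n$. This again contradicts the Sign Lemma \ref{lem: sign}.
\end{proof}

\section{Free groups}\label{sec: free}

In this section $d\ge3$, and $F_r$ has free basis $a,b_2,\dots,b_r$.

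\subsection{Choosing the generators}
Call a real block diagonal matrix \emph{ordered} if it has the following form. Each block is either a non-zero scalar, or a positive multiple of a plane rotation through an irrational multiple of $\pi$. The modulus of the eigenvalues strictly decreases from each block to the next.

Choose $A,B\in\SL(d,\R)$ as follows.
\begin{itemize}
\item Let $A=\diag(2,-2)\oplus A'$, where $A'$ is ordered and $\|A'\|<2$. The rotation blocks of $A$ occupy the positions $(k,k+1)$ for the odd $k$ with $3\le k\le d-2$.
\item Let $B$ be ordered, with positive scalar blocks, and with rotation blocks in the positions $(k,k+1)$ for the even $k$ with $2\le k\le d-2$. We require that $\pi$ and the rotation angles be linearly independent over $\Q$. We also require that, up to scale, the only rational relation among the logarithms of the moduli of the blocks be the one given by $\det B=1$.
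\end{itemize}
For example, $A=\diag(2,-2,-1/4)$ when $d=3$. In all cases the last block of $A$, and the first and last blocks of $B$, are scalars.

By the independence conditions, the only multiplicative relations among the eigenvalues of a non-zero power of $B$ come from the determinant. Each such power therefore generates a Zariski dense subgroup of a maximal torus of $\SL(d,\C)$. We also fix a non-zero element $Y\in\mathfrak{sl}(d,\C)$ in the Lie algebra of the Zariski closure of $\langle A\rangle$.

Given $P_2,\dots,P_r\in\GL(d,\R)$, put $B_i=P_iBP_i^{-1}$ and
\[v_i^+=P_ie_1,\qquad\zeta_i^+=e^1P_i^{-1},\qquad v_i^-=P_ie_d,\qquad\zeta_i^-=e^dP_i^{-1}.\]
Then $v_i^\pm\otimes\zeta_i^\pm$ is the spectral projection onto the top eigenline of $B_i^{\pm1}$. For a covector $\zeta$ and a vector $v$, write $\langle\zeta,v\rangle_k=\zeta(e_k)\,e^k(v)$.

\begin{lemma}\label{lem: generic}
The matrices $P_i$ can be chosen so that the following hold.
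\begin{enumerate}
\item Let $\zeta\in\{\zeta_i^+,\zeta_i^-\}$ and $v\in\{v_j^+,v_j^-\}$, for any $i,j$. Then $\langle\zeta,v\rangle_1\ne\pm\langle\zeta,v\rangle_2$ and $\langle\zeta,v\rangle_d\ne0$. If $i\ne j$, then also $\zeta(v)\ne0$.
\item We have $0<|\langle\zeta_2^+,v_2^+\rangle_1|<|\langle\zeta_2^+,v_2^+\rangle_2|$ and $0<|\langle\zeta_2^-,v_2^-\rangle_2|<|\langle\zeta_2^-,v_2^-\rangle_1|$.
\item For every $n\ne0$, the upper left $2\times2$ block of $B_2^n$ is invertible.
\item In a complex eigenbasis of $B_2$, no off-diagonal entry of $Y$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
The two comparisons of absolute values in item 2 hold on a neighborhood of any permutation matrix $P_2$ with $P_2e_1=e_2$ and $P_2e_d=e_1$. Each of the remaining conditions, of which there are countably many, asks that a rational function of $(P_2,\dots,P_r)$ be non-zero. It suffices to check that none of these functions vanishes identically, since their zero sets then have measure zero.

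No entry of $P_i$ or $P_i^{-1}$ vanishes identically, so neither does any $\langle\zeta,v\rangle_k$. The only constraints on a pair $(\zeta,v)$ in item 1 are that both be non-zero and, when $i=j$, that $\zeta(v)$ take a prescribed value in $\{0,1\}$. The pairs $(e^1,e_1)$ and $(e^1-e^d,e_1+e_d)$ therefore settle the rest of item 1.

Item 3 holds for $P_2=I$, because $\cos n\vartheta\ne0$ whenever $\vartheta/\pi$ is irrational. For item 4, the matrix $Y$ is not scalar, so any given off-diagonal entry is non-zero in some complex conjugate of $Y$. Finally, $\GL(d,\R)$ is Zariski dense in $\GL(d,\C)$.
\end{proof}

Fix such matrices. For a large odd integer $N$, define $\rho:F_r\to\SL(d,\R)$ by
\[\rho(a)=A^N,\qquad\rho(b_i)=B_i^N.\]

\begin{proposition}\label{prop: free QI}
If $N$ is large, then $\rho$ is a quasi-isometric embedding with Zariski dense image.
\end{proposition}

\begin{proof}
Let $\beta_\pm>1$ be the top eigenvalue of $B^{\pm1}$. As $N\to\infty$ through odd values, we have, uniformly in $n\ge1$,
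\[\frac{\rho(b_i^{\pm n})}{\beta_\pm^{Nn}}=v_i^\pm\otimes\zeta_i^\pm+o(1),\qquad
\frac{\rho(a^n)}{\|\rho(a^n)\|}=E_{11}+(-1)^nE_{22}+o(1),\qquad
\frac{\rho(a^{-n})}{\|\rho(a^{-n})\|}=\pm E_{dd}+o(1).\]

Let $\gamma$ be a non-trivial reduced word that neither begins nor ends with $a^{\pm1}$. Then $\rho(\gamma)=H_0J_1H_1\cdots J_pH_p$. Here each $H_l$ is the image of a non-zero power of some $b_i$, and each $J_l$ is the image of a power of $a$. The exponent of $a$ can be zero only when the two neighboring generators have different indices.

By Lemma \ref{lem: generic}(1), the Product Lemma \ref{lem: product} applies for all large $N$, with $\delta$ independent of $N$ and $\gamma$. Let $\Lambda>1$ be the least of $\beta_+,\beta_-,\|A\|,\|A^{-1}\|$. Since $A$ is normal, $\|A^{\pm n}\|=\|A^{\pm1}\|^n$ for $n\ge1$. As $p+1\le|\gamma|$, there is $\kappa\in(0,1)$ independent of $N$ such that
\[\|\rho(\gamma)\|\ge(\kappa\Lambda^N)^{|\gamma|}.\]
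Take $N$ with $\kappa\Lambda^N>1$. Any other non-trivial word is brought into the form above by multiplying it by $b_2$ on one or both sides. Hence $\rho$ is a quasi-isometric embedding.

The complex Lie algebra of the Zariski closure contains $Y$, because $\langle A^N\rangle$ has finite index in $\langle A\rangle$. It also contains the Cartan subalgebra that is diagonal in an eigenbasis of $B_2$. Hence it contains each root component of $Y$. By Lemma \ref{lem: generic}(4), it equals $\mathfrak{sl}(d,\C)$.
\end{proof}

\subsection{Finding non-real eigenvalues}

\begin{lemma}\label{lem: elliptic}
Let $H\in\GL(2,\R)$ satisfy $0<H_{11}^2<|H_{12}H_{21}|$. There are real numbers $x,y$ with $|x|,|y|>1$ such that
\[Q=\diag(x,1)\,H\,\diag(y,1)\,H\]
has non-real eigenvalues.
\end{lemma}

\begin{proof}
Put $p=H_{11}^2$ and $q=H_{12}H_{21}$. Then
\[\tr Q=pxy+q(x+y)+H_{22}^2,\qquad\det Q=xy(\det H)^2.\]
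The trace vanishes for $y=-(qx+H_{22}^2)/(px+q)$, and this value tends to $-q/p$ as $|x|\to\infty$. Take $|x|$ large, with $x$ of the same sign as $-q$. Then $|y|>1$ and $xy>0$. So $Q$ has zero trace and positive determinant.
\end{proof}

Let $H^\pm$ be the upper left $2\times2$ block of $\rho(b_2^{\pm1})$. It is invertible by Lemma \ref{lem: generic}(3). The matrix $Z=v\otimes\zeta$ satisfies
\[Z_{kk}=\langle\zeta,v\rangle_k\qquad\text{and}\qquad Z_{12}Z_{21}=\langle\zeta,v\rangle_1\langle\zeta,v\rangle_2.\]
Since $\beta_\pm^{-N}\rho(b_2^{\pm1})\to v_2^\pm\otimes\zeta_2^\pm$, Lemma \ref{lem: generic}(2) shows that for large $N$
\begin{equation}\label{eqn: H}
0<(H_{11}^+)^2<|H_{12}^+H_{21}^+|\qquad\text{and}\qquad0<(H_{22}^-)^2<|H_{12}^-H_{21}^-|.
\end{equation}
We now fix an odd $N$ for which both \eqref{eqn: H} and Proposition \ref{prop: free QI} hold.

\subsection{Proof of Main Theorem \ref{main: free}}
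\begin{proof}
It remains to show that $\rho\notin\overline{\mathcal A}(F_r,d)$. Suppose that $\rho_i\to\rho$, where each $\rho_i$ is $k$-Anosov for the same $k$.
\medskip

\noindent\textbf{1) The case $2\le k\le d-2$.}
Take $\gamma=a$ if $k$ is odd and $\gamma=b_2$ if $k$ is even. The eigenvalues $\lambda_k$ and $\lambda_{k+1}$ of $\rho(\gamma)$ are a non-real conjugate pair, and no other eigenvalue has the same modulus. This persists for $\rho_i(\gamma)$ when $i$ is large, contrary to Theorem \ref{thm: anosov}(2).
\medskip

\noindent\textbf{2) The case $k\in\{1,d-1\}$.}
By Theorem \ref{thm: anosov}(1) we may take $k=1$. The eigenvalues $2^N$ and $-2^N$ of $\rho(a)$ are simple. After conjugating $\rho_i$ by matrices that tend to the identity, we may therefore assume that
\[\rho_i(a)=\diag(\alpha_i,\alpha_i')\oplus A_i',\qquad\alpha_i\to2^N,\qquad\alpha_i'\to-2^N,\qquad A_i'\to(A')^N.\]
Theorem \ref{thm: anosov}(2) gives $|\alpha_i|\ne|\alpha_i'|$.

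Suppose first that $|\alpha_i|>|\alpha_i'|$ along a subsequence. Let $x,y,Q$ be given by Lemma \ref{lem: elliptic} for $H=H^+$. The ratios $q_i=\alpha_i/\alpha_i'$ satisfy $q_i<-1$ and $q_i\to-1$. We can thus find positive integers $n_i,m_i\to\infty$, with parities prescribed by the signs of $x$ and $y$, such that
\[q_i^{n_i}\to x\qquad\text{and}\qquad q_i^{m_i}\to y.\]
Since $\|A_i'\|/|\alpha_i'|$ tends to a limit less than $1$, it follows that
\[(\alpha_i')^{-n_i-m_i}\,\rho_i(a^{n_i}b_2a^{m_i}b_2)\longrightarrow\diag(x,1,0,\dots,0)\,\rho(b_2)\,\diag(y,1,0,\dots,0)\,\rho(b_2).\]

The last $d-2$ rows of the limit vanish, and its upper left block is $Q$. So its eigenvalues are a non-real conjugate pair together with $d-2$ zeros. For large $i$, the two eigenvalues of largest modulus of $\rho_i(a^{n_i}b_2a^{m_i}b_2)$ are then non-real and conjugate. This contradicts Theorem \ref{thm: anosov}(2).

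If instead $|\alpha_i|<|\alpha_i'|$ along a subsequence, exchange the roles of $e_1$ and $e_2$ and replace $b_2$ by $b_2^{-1}$. The second half of \eqref{eqn: H} gives the same contradiction.
\end{proof}

\section{Questions}\label{sec: questions}

Two cases of the density problem for surface groups remain. Our convex piece occupies three dimensions, and the multiple top eigenvalue of the boundary holonomy needs a fourth.

\begin{question}
Is every Zariski dense, discrete and faithful representation of a closed surface group into $\SL(3,\R)$ a limit of Anosov representations?
\end{question}

In genus $2$ one would like to glue two pairs of pants of different types. By Lemma \ref{lem: traces}, a Barbot pair of pants has negative top eigenvalue on an odd number of boundary curves. For a convex pair of pants this number is even, and twisting by sign characters changes neither parity.

\begin{question}
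Does Main Theorem \ref{main: surface} hold in genus $2$?
\end{question}

Both of our constructions rely on an exact coincidence between moduli of eigenvalues. They therefore do not address the following question; see \cite{BPS,CLP,Tso26}.

\begin{question}
Is there a non-Anosov representation of a free group into $\SL(d,\R)$ with a neighborhood consisting of quasi-isometric embeddings?
\end{question}

\end{document}
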